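\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm,a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{proposition}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Alemma}{Lemma}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\mathbf n}
\newcommand{\bk}{\mathbf k}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[A short construction of the unified invariant]{A short construction of the unified quantum SO(3) invariant of rational homology 3--spheres}
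\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beliakova, B\"uhler and Le proved that the $SO(3)$ Witten--Reshetikhin--Turaev invariants of a rational homology 3--sphere $M$ with an odd colored link are, after normalization, the values of one element of a Habiro ring in which $|H_1(M,\Z)|$ is inverted. We give a short proof of this theorem in full generality. Andrews' identity is replaced by a count of orders of vanishing. Lens spaces with colored knots are replaced by two diagonalizations that use disjoint sets of auxiliary primes. The required form of Habiro's integrality theorem is proved directly from the $R$--matrix.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
The $SO(3)$ Witten--Reshetikhin--Turaev (WRT) invariant $\tau_M(\xi)$ of a closed oriented 3--manifold $M$ at a root of unity $\xi$ of odd order \cite{RT,KM} is a finite sum whose range depends on $\xi$. Its definition suggests no relation between the values at different roots. Habiro \cite{Ha} showed that for an integral homology sphere all these values come from a single element of the ring
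\[
\widehat{\Z[q]}=\varprojlim_k \Z[q]/((q;q)_k),\qquad\text{where } (x;q)_k=\prod_{j=0}^{k-1}(1-xq^j).
\]
Le \cite{Le} extended this to rational homology spheres, for roots of order coprime with $|H_1(M,\Z)|$, by the Laplace transform method of \cite{BBlL}. Beliakova, B\"uhler and Le \cite{BBL} removed the restriction on the order and allowed odd colored links in $M$.

Their proof, also presented in \cite{Bu,BL}, has three difficult parts. The first is a divisibility property of the Laplace transform. It is obtained from a multiple series identity of Andrews \cite{And}, after fractional powers of $q$ have been constructed by Frobenius maps. The second is the reduction to a diagonal linking matrix. The lens spaces added for this purpose can have vanishing invariants, so colored knots are inserted in them, the resulting invariants are computed with Dedekind sums following \cite{LiLi}, and the ring is split into factors. The third is an extension of Habiro's integrality theorem \cite[Theorem 8.2]{Ha} to links with extra odd colored components. It uses the original theorem's machinery, the category of bottom tangles \cite{Ha-b} and skein modules. A more general divisibility theorem was later proved in \cite{BCL}, again starting from Andrews' identity.

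In this paper each of the three parts is replaced by an elementary argument.

\subsection*{Results}
Let $M$ be a rational homology 3--sphere containing a colored framed link $L$. Write $H_1(M,\Z)=\bigoplus_i\Z/b_i$ with prime powers $b_i$, and put
\begin{equation}\label{norm}
\tau'_{M,L}(\xi)=\frac{\tau_{M,L}(\xi)}{\prod_i\tau_{L(b_i,1)}(\xi)} .
\end{equation}
Here $L(d,1)$ is the lens space obtained by $d$--surgery on the unknot. For a positive integer $b$ let
\[
\cR_b=\varprojlim_k\frac{\Z[1/b][q]}{((q;q^2)_k)},\qquad
\cS_b=\varprojlim_k\frac{\Z[1/b][q]}{((q;q)_k)} .
\]
The substitution $\ev_\xi\colon q\mapsto\xi$ is defined on $\cS_b$ for every root of unity $\xi$, and on $\cR_b$ for those of odd order. We write $d\mid b^\infty$ if $d$ divides a power of $b$. Let $\cM_b$ be the set of rational homology 3--spheres with $|H_1(M,\Z)|\mid b^\infty$. We prove the main theorem of \cite{BBL}.

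\begin{Thm}\label{main}
Let $M\in\cM_b$, and let $L\subset M$ be a framed oriented link all of whose colors are odd. There is an invariant $I_{M,L}\in\cR_b$ with
\[
\ev_\xi(I_{M,L})=\tau'_{M,L}(\xi)
\]
for all roots of unity $\xi$ of odd order. For odd $b$ it belongs to $\cS_b$.
\end{Thm}

The element $I_{M,L}$ is unique, and therefore a topological invariant, by the following variant of a theorem of Habiro \cite{Ha1}.

\begin{proposition}\label{unique}
Let $f$ belong to $\cR_b$, or to $\cS_b$ with $b$ odd. If $f$ vanishes at all roots of unity of odd order, then $f=0$. In particular, the natural map $\cS_b\to\cR_b$ is injective for odd $b$.
\end{proposition}

We keep the outline of \cite{Le,BBL}: expand the colored Jones polynomial, apply the Laplace transform, and diagonalize. The three steps are carried out as follows.

Divisibility by a product of cyclotomic polynomials can be tested on Taylor series at roots of unity. At each root, the Laplace transform at most halves the order of vanishing, and this is exactly the estimate required. The halving is the familiar mechanism behind the Ohtsuki series at $q=1$ \cite{Oh}. Fractional powers of $q$ are given by the binomial series, as in Rozansky's work at $q=1$ \cite{Ro}.

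For the diagonalization we add only lens spaces $L(d,1)$, as in the work of Ohtsuki and Murakami at roots of prime order \cite{Oh,Mu}. Their normalized invariants are units, so we may divide by them. The price is that some auxiliary primes get inverted. We diagonalize twice, with disjoint sets of such primes, and intersect the two rings. Rozansky \cite{Ro} removed denominators from the Ohtsuki series of Seifert manifolds by a similar intersection.

The proof of the integrality theorem follows Habiro's plan (evenness, traces, central elements) but uses none of his results. Evenness comes from the fact that two cycles in the plane have zero intersection number; for a direct treatment of the state sum of bottom tangles, compare \cite{Su}. The other two steps reduce to a one-line recursion and to the symmetry $q^n\mapsto q^{-n}$. This symmetry is combined with Newton interpolation also by Fang and Zhou \cite{FZ}, in their work on $SU(n)$ invariants of knots.

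Besides the construction of the WRT invariant, we quote only classical facts on Gauss sums, Dirichlet's theorem on primes in progressions, and two standard results on linking pairings, stated in Section \ref{diagproof}. No result of \cite{BBL} is used. On the other hand, we do not recover the explicit multiple sums or the formulas for general lens spaces given there.

\subsection*{Plan of the paper}
Section \ref{defs} contains the definitions and the statement of the integrality theorem. In Section \ref{strategy} we deduce Theorem \ref{main} from it and three further statements. Section \ref{cyc} treats the rings and proves Proposition \ref{unique}. The two statements on lens spaces are proved in Section \ref{lens}, and the one on the Laplace transform in Section \ref{laplace}. The integrality theorem is proved in the Appendix.

\section{Quantum (WRT) invariants}\label{defs}

\subsection{Notations and conventions}
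Put $A=\Z[q^{\pm1/4}]$, $v=q^{1/2}$ and $\N=\{1,2,\dots\}$. For $n\in\Z$ and $k\ge0$ let
\[
\{n\}=v^n-v^{-n},\qquad [n]=\frac{\{n\}}{\{1\}},\qquad \{k\}!=\prod_{i=1}^k\{i\},\qquad
\qbinom nk=\frac{\{n\}\{n-1\}\cdots\{n-k+1\}}{\{k\}!} .
\]
The letter $\xi$ always stands for a root of unity of odd order $r$, and $\zeta$ for a root of unity of any order. The letter $d$ stands for a nonzero integer; its sign is $\sn(d)$, and $\cS_d$ means $\cS_{|d|}$.

From now on $L\sqcup L'$ is a framed oriented link in $S^3$. Surgery on $L=L_1\sqcup\dots\sqcup L_m$ gives $M$, and $L'$ becomes the link in $M$. The components of $L'$ carry fixed odd colors, which we omit from the notation.

\subsection{The colored Jones polynomial}
For $\bn=(n_1,\dots,n_m)\in\N^m$ let $J_{L\sqcup L'}(\bn)\in A$ be the colored Jones polynomial, where $L_i$ carries the $n_i$--dimensional irreducible module \cite{RT,KM,Tu}. The 0--framed unknot has the value $[n]$. Raising the framing of $L_i$ by one multiplies $J_{L\sqcup L'}(\bn)$ by $q^{(n_i^2-1)/4}$. When all $n_i$ are odd, $J_{L\sqcup L'}(\bn)$ lies in $\Z[q^{\pm1}]$.

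\subsection{Evaluation and Gauss sums}
The symbol ${\sum}^\xi_n$ means that we put $q=\xi$ and sum over the odd $n$ with $0<n<2r$. These $n$ represent each class modulo $r$ once. Hence, with $4_*$ inverse to $4$ modulo $r$,
\begin{equation}\label{gamma}
\gamma_d(\xi):={\sum_n}^\xi q^{d\frac{n^2-1}4}=\xi^{-4_*d}\,G(d),\qquad\text{where } G(d)=\sum_{x\bmod r}\xi^{dx^2}.
\end{equation}
For $\eta$ of odd order $s$, the classical Gauss sum $g(\eta)=\sum_{x\bmod s}\eta^{x^2}$ is nonzero, and $g(\eta^a)=\jac as g(\eta)$ if $(a,s)=1$. Here $\jac as$ is the Jacobi symbol. Since $G(d)=(d,r)\,g(\xi^d)$, we have $\gamma_d(\xi)\neq0$.

\subsection{Definition of the WRT invariant}
Let $U^d$ be the $d$--framed unknot, and let $m_+$ and $m_-$ count the positive and negative eigenvalues of the linking matrix of $L$. Put
\[
F_{L\sqcup L'}(\xi)={\sum_{\bn}}^\xi J_{L\sqcup L'}(\bn)\prod_{i=1}^m[n_i],\qquad
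\tau_{M,L'}(\xi)=\frac{F_{L\sqcup L'}(\xi)}{F_{U^{1}}(\xi)^{m_+}\,F_{U^{-1}}(\xi)^{m_-}} .
\]
Then $\tau_{M,L'}(\xi)$ depends only on the pair $(M,L')$ and is multiplicative under connected sum \cite{KM,Tu}. So is $\tau'_{M,L'}(\xi)$. We have $\tau_{L(d,1)}=F_{U^d}/F_{U^{\sn(d)}}$, and Lemma \ref{unit} below shows that $F_{U^d}$ never vanishes.

We call $M$ \emph{diagonal} if $L$ can be chosen with a diagonal linking matrix. If the diagonal entries are $d_1,\dots,d_m$, then $H_1(M,\Z)=\bigoplus_i\Z/d_i$, and the definitions give
\begin{equation}\label{diagtau}
\tau'_{M,L'}=\frac{F_{L\sqcup L'}}{\prod_iF_{U^{d_i}}}\;\prod_i\tau'_{L(d_i,1)} .
\end{equation}

\subsection{The cyclotomic expansion}
For $k\ge0$ put
\[
\sigma_k(z)=\prod_{i=1}^k(z+z^{-1}-q^i-q^{-i}),\qquad
N_k=\frac{(q^{k+1};q)_{k+1}}{1-q},\qquad
B_k(n)=\frac{[n]\,\sigma_k(q^n)}{N_k}.
\]
The polynomial $N_k$ is divisible by $(q;q)_k$. Since $\sigma_k(q^n)=\prod_{i=1}^k\{n+i\}\{n-i\}$, we have
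\begin{equation}\label{Bk}
B_k(n)=(\text{a unit of $A$ depending only on $k$})\cdot\{k\}!\qbinom{n+k}{2k+1}.
\end{equation}
So $B_k(n)=0$ for $1\le n\le k$, and $B_k(n)\in A\cap\Q(q)=\Z[q^{\pm1}]$ for odd $n$.

\begin{Thm}\label{expansion}
Suppose that $L$ has zero linking matrix and that $L'$ has odd colors. For $\bk=(k_1,\dots,k_m)$ with all $k_i\geq0$ there are $C(\bk)\in\Z[q^{\pm1}]$, divisible by each of $N_{k_1},\dots,N_{k_m}$, such that
\[
J_{L\sqcup L'}(\bn)=\sum_{\bk}C(\bk)\prod_{i=1}^mB_{k_i}(n_i)
\]
whenever all $n_i$ are odd.
\end{Thm}

This is due to Habiro \cite[Theorem 8.2]{Ha} for $L'=\emptyset$, and appears in general in \cite{BBL}, where it is also credited to him. The Appendix gives a self-contained proof.

\section{Strategy of the proof of the main theorem}\label{strategy}

In this section we prove Theorem \ref{main}, postponing the proofs of Theorem \ref{Q} and Lemmas \ref{lensunit} and \ref{diagonalize}. Put
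\[
\Lambda_b=\cS_b\ \text{ for odd $b$},\qquad \Lambda_b=\cR_b\ \text{ for even $b$}.
\]
By Proposition \ref{unique} we may regard $\Lambda_b$ as a ring of functions on the roots of unity of odd order. Theorem \ref{main} then says that $\tau'_{M,L'}\in\Lambda_b$. If $d\mid b^\infty$, there is a natural homomorphism $\cS_d\to\Lambda_b$, compatible with evaluation.

\subsection{Laplace transform}
The next theorem is proved in Section \ref{laplace}.

\begin{Thm}\label{Q}
For all $d\ne0$ and $k\ge0$ there is $Q_{d,k}\in\cS_d$ such that
\[
{\sum_n}^\xi q^{d\frac{n^2-1}4}\,[n]\,B_k(n)=F_{U^d}(\xi)\,\ev_\xi(Q_{d,k})
\]
for every $\xi$ of odd order with $N_k(\xi)\neq0$.
\end{Thm}

\subsection{Lens spaces}
The next two lemmas are proved in Section \ref{lens}.

\begin{lemma}\label{lensunit}
If $d\mid b^\infty$, then $\tau'_{L(d,1)}$ is a unit of $\Lambda_b$.
\end{lemma}

\begin{lemma}\label{diagonalize}
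Let $M\in\cM_b$ and $S\in\N$. There are an odd $P\in\N$ coprime with $S$ and nonzero integers $d'_1,\dots,d'_t$ such that $M\#L(d'_1,1)\#\cdots\#L(d'_t,1)$ is diagonal and belongs to $\cM_{bP}$.
\end{lemma}

\subsection{The unified invariant: diagonal case}\label{diagcase}
Let $M\in\cM_b$ be obtained from a link $L$ with diagonal linking matrix and framings $d_1,\dots,d_m$. Then $d_i\mid b^\infty$. Apply Theorem \ref{expansion} to $L$ with its framings changed to zero. This gives
\[
F_{L\sqcup L'}(\xi)=\sum_\bk\ev_\xi(C(\bk))\prod_{i=1}^m{\sum_{n}}^\xi q^{d_i\frac{n^2-1}4}[n]B_{k_i}(n).
\]
If $N_{k_i}(\xi)=0$ for some $i$, then $\ev_\xi(C(\bk))=0$. Theorem \ref{Q} applies to all other terms. By \eqref{diagtau}, the function $\tau'_{M,L'}$ is therefore the evaluation of
\[
I_{M,L'}=\prod_{i=1}^m\tau'_{L(d_i,1)}\;\sum_\bk C(\bk)\prod_{i=1}^mQ_{d_i,k_i}.
\]
The series converges in $\Lambda_b$, because $C(\bk)$ is divisible by $(q;q)_k$ with $k=\max_i k_i$. The prefactor lies in $\Lambda_b$ by Lemma \ref{lensunit}. Hence $\tau'_{M,L'}\in\Lambda_b$.

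\subsection{The unified invariant: general case}
Let $M\in\cM_b$ be arbitrary, and let $M'\in\cM_{bP}$ be a connected sum as in Lemma \ref{diagonalize}. Then $d'_j\mid(bP)^\infty$, so Section \ref{diagcase} and Lemma \ref{lensunit} give
\[
\tau'_{M,L'}=\tau'_{M',L'}\prod_j\bigl(\tau'_{L(d'_j,1)}\bigr)^{-1}\in\Lambda_{bP}.
\]
Repeating this with $S=P$, we also get $\tau'_{M,L'}\in\Lambda_{bP'}$ for an odd $P'$ coprime with $P$.

The numbers $b$, $bP$, $bP'$ and $bPP'$ have the same parity. So the corresponding rings are completions with respect to the same polynomials $\Psi_k$, namely $(q;q)_k$ or $(q;q^2)_k$, whose leading coefficients are $\pm1$. By Proposition \ref{unique}, our two elements have the same image in $\Lambda_{bPP'}$. Its representative modulo $\Psi_k$ of degree less than $\deg\Psi_k$ is unique, and so has coefficients in
\[
\Z[1/bP]\cap\Z[1/bP']=\Z[1/b].
\]
As $k$ varies, these representatives define an element $I_{M,L'}\in\Lambda_b$ with the values $\tau'_{M,L'}(\xi)$. This proves Theorem \ref{main}. \qed

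\section{Cyclotomic completions}\label{cyc}

\subsection{Cyclotomic polynomials}\label{cycpol}
Let $\Phi_s$ be the $s$th cyclotomic polynomial, and let $p$ be a prime. If $p\nmid s$, then $\Phi_{p^js}$ is congruent modulo $p$ to a positive power of $\Phi_s$. The $\Phi_s$ with $p\nmid s$ are pairwise coprime modulo $p$. So $\Phi_s$ and $\Phi_{s'}$ can have a common root in characteristic $p$ only if $s/s'$ is a power of $p$. It follows that
\begin{equation}\label{comax}
(\Phi_s)+(\Phi_{s'})=(1)\ \text{ in }\Z[1/d][q]\qquad\text{if }(d,s)\ne(d,s').
\end{equation}
Indeed, a maximal ideal containing both would give a common root in a finite field of characteristic $p\nmid d$.

\subsection{Taylor expansions}\label{taylor}
Let $R$ be $\cS_b$ or $\cR_b$. Accordingly, let $Z$ be the set of all roots of unity or of those of odd order. Then $R$ is the inverse limit of the rings $\Z[1/b][q]/(\Psi)$, where $\Psi$ runs over the products of cyclotomic polynomials with roots in $Z$. In particular, $q$ is a unit of $R$.

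For $\zeta\in Z$, the substitution $q=\zeta e^h$ sends $f\in R$ to a series $f_\zeta\in\C[[h]]$ with constant term $\ev_\zeta(f)$. Let $\nu_\zeta(f)$ be its order in $h$. This number depends only on $f$ and on $\ord\zeta$, as it does for polynomials over $\Q$.

A polynomial $W\in\Z[1/b][q]$ is divisible by $\Psi$ if and only if $\nu_\zeta(W)\ge\nu_\zeta(\Psi)$ for all $\zeta$. Hence $f\mapsto(f_\zeta)$ identifies $R$ with the closure of $\Z[1/b][q]$ in $\prod_{\zeta\in Z}\C[[h]]$. In other words, \emph{a family of power series belongs to $R$ if and only if it agrees with a polynomial over $\Z[1/b]$ to any given order on any given finite subset of $Z$}.

For $R=\cS_d$, by \eqref{comax} and the Chinese remainder theorem, it is enough to consider finite sets on which $(d,\ord\zeta)$ is constant. For example, every family of signs $\pm1$ that depends only on $(d,\ord\zeta)$ is a unit of $\cS_d$.

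\begin{lemma}\label{divide}
Let $\Psi$ be as above. If $f\in R$ and $\nu_\zeta(f)\ge\nu_\zeta(\Psi)$ for all $\zeta\in Z$, then $f=\Psi g$ for a unique $g\in R$.
\end{lemma}

\begin{proof}
Write $f$ as a limit of polynomials $W_n$. For large $n$ they satisfy the same inequalities, so $W_n/\Psi$ is a polynomial. These quotients converge to the family $(f_\zeta/\Psi_\zeta)$.
\end{proof}

\subsection{Proof of Proposition \ref{unique}}
We first show that $f_\xi=0$ for every $\xi$ of odd order $r$. Otherwise Lemma \ref{divide} gives $f=\Phi_r^kg$ with $\ev_\xi(g)\ne0$. For each prime $p\nmid2br$, the element $g$ vanishes at the roots of order $pr$, and so is divisible by $\Phi_{pr}$. By Section \ref{cycpol}, $\Phi_{pr}(\xi)\in p\,\Z[\xi]$. Thus $\ev_\xi(g)$ is divisible by infinitely many primes in the free $\Z[1/b]$--module $\Z[1/b][\xi]$, a contradiction. This settles the case of $\cR_b$.

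Now let $f\in\cS_b$ with $b$ odd, and let $\Psi$ be any product of cyclotomic polynomials. By Section \ref{cycpol} there is a product $\Psi'$ of cyclotomic polynomials of odd index with $\Psi'\equiv\Psi\pmod 2$. By the first step and Lemma \ref{divide}, every power of $\Psi'$ divides $f$. So the image of $f$ in the free $\Z[1/b]$--module $\Z[1/b][q]/(\Psi)$ is divisible by every power of $2$, and must vanish. \qed

\subsection{Realization of $q^{-a^2/d}$}
For $a\in\Z$ and $\zeta$ of order $s$ put
\[
w_\zeta(a)=\begin{cases}\zeta^{-dx^2}&\text{if } a\equiv dx\pmod s\text{ for some }x\in\Z,\\ 0&\text{otherwise, that is, if }(d,s)\nmid a.\end{cases}
\]
This does not depend on the choice of $x$. As a function of $a$ it is even and has period $s$. Define the family
\[
\theta_{d,a}=\bigl(w_\zeta(a)\,e^{-ha^2/d}\bigr)_\zeta .
\]

\begin{lemma}\label{theta}
The family $\theta_{d,a}$ belongs to $\cS_d$, and for every $\xi$ of odd order
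\[
{\sum_n}^\xi q^{d\frac{n^2-1}4+an}=\gamma_d(\xi)\,\ev_\xi(\theta_{d,a}).
\]
\end{lemma}

\begin{proof}
Take a finite set of roots $\zeta$ on which $c=(d,\ord\zeta)$ is constant. If $c\nmid a$, the family is zero on this set. Suppose $c\mid a$, and let $\ell$ be the least common multiple of the orders. Then $(d,\ell)=c$, so $a\equiv dx\pmod\ell$ for some $x$. Hence $a^2/d=dx^2+\ell y$ with $y\in\Z[1/d]$. The series
\[
q^{-dx^2}\sum_{j\ge0}\binom{-y}{j}(q^\ell-1)^j
\]
has coefficients $\binom{-y}j\in\Z[1/d]$. At each $\zeta$ of our set it converges to $\zeta^{-dx^2}e^{-h(dx^2+\ell y)}$, which is $(\theta_{d,a})_\zeta$. Its partial sums give the required approximations.

At $q=\xi$ the summand has period $2r$ in the odd variable $n$. If $a\equiv dx\pmod r$, the exponent is congruent to $d\,\frac{(n+2x)^2-1}{4}-dx^2$, and the formula follows. Otherwise $c=(d,r)$ does not divide $a$. Then the shift $n\mapsto n+2r/c$ multiplies the sum by $\xi^{2ar/c}\neq1$, so the sum is zero.
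\end{proof}

\section{Lens spaces}\label{lens}

\subsection{The framed unknot}

\begin{lemma}\label{unit}
The quotient $Y_d=(1-\theta_{d,1})/(1-q)$ is a unit of $\cS_d$, with $\ev_1(Y_d)=-1/d$. Moreover, $F_{U^d}(1)=1$ and
\begin{equation}\label{FU}
F_{U^d}(\xi)=\frac{2\gamma_d(\xi)}{1-\xi^{-1}}\,\ev_\xi(Y_d)\qquad\text{for }\xi\ne1.
\end{equation}
\end{lemma}

\begin{proof}
At $\zeta=1$ the series of $\theta_{d,1}$ is $e^{-h/d}$. So $Y_d\in\cS_d$ by Lemma \ref{divide}, and $\ev_1(Y_d)=-1/d$.

Put $t=\theta_{d,1}^{|d|}$ and $y=q^{-\sn(d)}$. We have $t_\zeta=y_\zeta$ if $(d,\ord\zeta)=1$, and $t_\zeta=0$ otherwise. Hence $t^2=ty$, and $(1-t)(1+t-y)=1-y$. So $(1-q)Y_d$, which divides $1-t$, divides $1-q$. As $1-q$ is not a zero divisor, $Y_d$ is a unit.

For $\xi=1$ the sum $F_{U^d}(\xi)$ has the single term $1$. For $\xi\neq 1$ apply Lemma \ref{theta} to $[n]^2=\frac{2-q^n-q^{-n}}{(1-q)(1-q^{-1})}$.
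\end{proof}

\subsection{Proof of Lemma \ref{lensunit}}
We have $\tau_{L(\pm1,1)}=1$. Splitting off one prime power at a time, we see that it is enough to prove that
\[
\rho=\frac{\tau_{L(dd',1)}}{\tau_{L(d,1)}\,\tau_{L(d',1)}}=\frac{F_{U^{dd'}}F_{U^1}}{F_{U^d}F_{U^{d'}}}
\]
is a unit of $\Lambda_b$ whenever $d>0$, $(d,d')=1$ and $dd'\mid b^\infty$. By Lemma \ref{unit} and \eqref{gamma}, for all $\xi$ including $\xi=1$,
\begin{equation}\label{rho}
\rho(\xi)=\ev_\xi\Bigl(\frac{Y_{dd'}Y_1}{Y_dY_{d'}}\Bigr)\cdot\xi^{-4_*(d-1)(d'-1)}\cdot\frac{G(dd')G(1)}{G(d)G(d')} .
\end{equation}
The first factor is a unit. If $b$ is odd, then $4\mid(d-1)(d'-1)$, and the second factor is a power of $q$. If $b$ is even, it is a power of $\theta_{4,1}$. This element has the values $\xi^{-4_*}$, and is a unit of $\Lambda_b$ because its fourth power there is $q^{-1}$. For the third factor we claim that
\begin{equation}\label{sign}
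\frac{G(dd')G(1)}{G(d)G(d')}=\jac{d'}{(d,r)}\jac{d}{(d',r)}.
\end{equation}
Write $\xi$ as a product of roots of coprime prime power orders. Both sides of \eqref{sign} factor accordingly, so we may assume that $r$ is a prime power. By the symmetry of \eqref{sign} we may also assume $(d',r)=1$. With $c=(d,r)$, the root $\xi^d$ has order $r/c$. So $G(dd')/G(d)=\jac{d'}{r/c}$ and $G(d')/G(1)=\jac{d'}{r}$, which proves \eqref{sign}.

The right-hand side of \eqref{sign} is a sign depending only on $(dd',r)$. By Section \ref{taylor} it is a unit of $\Lambda_b$. \qed

\subsection{Proof of Lemma \ref{diagonalize}}\label{diagproof}
For coprime $a\in\Z$ and $n\in\N$, let $\langle a/n\rangle$ be the pairing $(x,y)\mapsto axy/n\in\Q/\Z$ on $\Z/n$. Call a pairing \emph{split} if it is an orthogonal sum of pairings $\langle\pm1/n\rangle$. The split pairings are the linking pairings of connected sums of the lens spaces $L(d,1)$. We use two known facts.

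\begin{itemize}
\item[(i)] (Wall \cite{Wall}; see also \cite{KK}.) Every nonsingular symmetric pairing on a finite abelian group is an orthogonal sum of cyclic pairings $\langle a/n\rangle$ and of pairings on $(\Z/2^k)^2$ with matrix
$2^{-k}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $2^{-k}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.
\item[(ii)] (Ohtsuki \cite{Oh}; stated in this form in \cite[Proposition 3.6]{Le}.) A rational homology sphere with split linking pairing is diagonal.
\end{itemize}

So we must make the linking pairing of $M$ split by adding a split pairing, using only prime factors of $b$ and odd primes that do not divide $S$.

Consider first a summand on $(\Z/2^k)^2$, with basis $x,y$. This occurs only for even $b$. Add $\langle1/2^k\rangle$, with generator $w$. In the basis $x+w$, $y+w$, $x+y+w$, the matrix of the sum is $2^{-k}$ times a matrix congruent to the identity modulo $2$. The Gram--Schmidt process over $\Z/2^k$ turns it into a sum of cyclic pairings.

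Consider now a cyclic summand $\langle a/n\rangle$. We may take $a$ odd. Choose $\varepsilon=\pm1$ with $\varepsilon a\equiv3\pmod4$. By Dirichlet's theorem there is a prime $p\nmid S$ with $p\equiv\varepsilon a\pmod{4n}$. The elements $p$ and $n$ of $\Z/np$ generate orthogonal subgroups of orders $n$ and $p$, which gives
\[
\langle\varepsilon/np\rangle\cong\langle a/n\rangle\oplus\langle\varepsilon n/p\rangle .
\]
Since $p\equiv3\pmod4$, one of $\pm\varepsilon n$ is a square modulo $p$. Hence $\langle\varepsilon n/p\rangle\cong\langle\pm1/p\rangle$ is split, and adding it makes $\langle a/n\rangle$ split. Take for $P$ the product of the primes $p$ used. \qed

\section{Laplace transform}\label{laplace}

\subsection{Definition and divisibility}
Let $\cL_d\colon\Z[q^{\pm1},z^{\pm1}]\to\cS_d$ be the $\Z[q^{\pm1}]$--linear map with $\cL_d(z^a)=\theta_{d,a}$. It is invariant under $z\mapsto z^{-1}$.

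\begin{lemma}\label{half}
The element $\cL_d\bigl((1-z)\sigma_k(z)\bigr)$ is divisible by $(q^{k+1};q)_{k+1}$ in $\cS_d$.
\end{lemma}

\begin{proof}
By Lemma \ref{divide} it is enough to compare the orders of vanishing at one root $\zeta$, of order $s$ say. Put $q=\zeta e^h$, and extend $f\mapsto\cL_d(f)_\zeta$ to a $\C[[h]]$--linear map on $\C[[h]][z^{\pm1}]$. Since $w_\zeta$ has period $s$, this map sends $z^a(z^s-1)^j$ to
\[
w_\zeta(a)\sum_{i=0}^j(-1)^{j-i}\binom ji e^{-h(a+si)^2/d}.
\]
The coefficient of $h^n$ is the $j$th finite difference of a polynomial in $i$ of degree at most $2n$. It vanishes if $2n<j$. Therefore the $\ell$th power of the ideal $\mathfrak m=(h,z^s-1)$ is mapped into $h^{\lceil\ell/2\rceil}\C[[h]]$.

We have $(1-z)\sigma_k(z)=-z^{-k}\prod_{i=-k}^k(z-q^i)$. Any $s$ consecutive factors $z-q^i$ have a product congruent to $z^s-1$ modulo $h$. So $(1-z)\sigma_k(z)\in\mathfrak m^\ell$ with $\ell=\lfloor(2k+1)/s\rfloor$, and its transform has order at least $\lceil\ell/2\rceil$. On the other hand,
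\[
\nu_\zeta\bigl((q^{k+1};q)_{k+1}\bigr)=\Bigl\lfloor\frac{2k+1}s\Bigr\rfloor-\Bigl\lfloor\frac ks\Bigr\rfloor=\ell-\Bigl\lfloor\frac\ell2\Bigr\rfloor=\Bigl\lceil\frac\ell2\Bigr\rceil.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Q}}
By Lemmas \ref{half} and \ref{unit} we can define
\[
Q_{d,k}=Y_d^{-1}\,\frac{\cL_d\bigl((1-z)\sigma_k(z)\bigr)}{(q^{k+1};q)_{k+1}}\in\cS_d .
\]
We have $Q_{d,0}=1$ and $B_0(n)=[n]$. This settles the case $\xi=1$, since $N_k(1)\ne0$ only for $k=0$. Let $\xi\neq1$ and $N_k(\xi)\ne0$. With $z=q^n$,
\[
[n]B_k(n)=\frac{(1-z)\sigma_k(z)+(1-z^{-1})\sigma_k(z^{-1})}{(1-q^{-1})\,(q^{k+1};q)_{k+1}},
\]
and the denominator does not vanish at $\xi$. By Lemma \ref{theta} and the symmetry of $\cL_d$, the sum in Theorem \ref{Q} equals
\[
\frac{2\gamma_d(\xi)}{1-\xi^{-1}}\,\ev_\xi(Y_d\,Q_{d,k}).
\]
Comparison with \eqref{FU} completes the proof. \qed

\appendix
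\numberwithin{equation}{section}

\section{Proof of Theorem \ref{expansion}}

We may assume $m\geq1$. We work over $A$ with all colors $\bn\in\N^m$, and return to $\Z[q^{\pm1}]$ at the end.

\subsection{Modules and the $R$--matrix}
We use the conventions of \cite{Ha} for quantum $sl_2$, with $e=\{1\}E$ and divided powers $F^{(l)}$. Let $V_n$ be the free $A$--module with basis $x_0,\dots,x_{n-1}$. With $j=n-1-i$, the vector $x_i$ has weight $j-i$, and
\begin{equation}\label{action}
Kx_i=v^{j-i}x_i,\qquad F^{(l)}x_i=\qbinom{i+l}{l}x_{i+l},\qquad e^lx_i=\{l\}!\qbinom{j+l}lx_{i-l}.
\end{equation}
Vectors with an index out of range are zero. The braiding is $\pi D\Theta$ and its inverse is $\Theta^{-1}D^{-1}\pi$. Here $\pi$ is the flip, $D$ multiplies a tensor of vectors of weights $\mu,\mu'$ by $q^{\mu\mu'/4}$, and
\[
\Theta^{\pm1}=\sum_{l\ge0}(\pm1)^lv^{\pm l(l-1)/2}\,F^{(l)}\otimes e^l .
\]
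A strand is closed on the right by the partial trace against $K^{-1}$.

A \emph{word} is a product of the elements $K^{\pm1}$, $e$ and $F^{(l)}$. Its \emph{parity} is the number of letters $K^{\pm1}$ plus the sum of the indices $l$ of the letters $F^{(l)}$, taken modulo $2$. The relations
\begin{gather*}
Ke=qeK,\qquad KF^{(l)}=q^{-l}F^{(l)}K,\qquad F^{(a)}F^{(l)}=\qbinom{a+l}lF^{(a+l)},\\
eF^{(l)}=F^{(l)}e+F^{(l-1)}(v^{1-l}K-v^{l-1}K^{-1})
\end{gather*}
preserve weight and parity. Call an $A$--linear combination of monomials $F^{(l)}e^lK^s$ \emph{even} if $l+s$ is even in all of them, and \emph{odd} if $l+s$ is odd in all of them. By the relations, a word of weight zero is even or odd according to its parity. By \eqref{action},
\begin{equation}\label{eigen}
F^{(l)}e^lK^s\,x_i=\{l\}!\qbinom il\qbinom{j+l}l\,v^{s(j-i)}\,x_i\qquad\text{in }V_{i+j+1}.
\end{equation}
A word containing $e^p$ acts on every $V_n$ by a matrix divisible by $\{p\}!$, and by zero if $n\le p$.

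\subsection{The state sum}

\begin{Alemma}\label{state}
Under the hypotheses of Theorem \ref{expansion}, there are scalars $a_\alpha\in A$ and words $u_{\alpha,1},\dots,u_{\alpha,m}$ of weight zero, all independent of $\bn$, such that
\[
\frac{J_{L\sqcup L'}(\bn)}{[n_1]}\,\id_{V_{n_1}}=\sum_\alpha a_\alpha\,u_{\alpha,1}\prod_{i=2}^m\tr_{V_{n_i}}(u_{\alpha,i}).
\]
The words $u_{\alpha,1}$ are even and the others are odd. For each $p$ and all but finitely many $\alpha$, one of the words $u_{\alpha,i}$ contains $e^p$.
\end{Alemma}

\begin{proof}
Present $L\sqcup L'$ as a closed braid, with the closing arcs on the right. By Markov moves we may assume that the framing is the blackboard framing and that the leftmost strand belongs to $L_1$. The left-hand side is the operator of the braid with all strands but the leftmost closed.

Each crossing contributes $F^{(l)}$ to one strand and $e^l$ to the other; we call them the $F$--strand and the $e$--strand. The formulas for the braiding give the following rule.
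\begin{itemize}
\item At a positive crossing, the $F$--strand runs from left to right, and $D$ is evaluated on the outgoing weights.
\item At a negative crossing, the $F$--strand runs from right to left, and $D^{-1}$ is evaluated on the incoming weights.
\end{itemize}
The crossings cut the closed diagram into edges. Choose a base edge on each $L_i$, taking for $L_1$ the edge that contains the closing arc of the leftmost strand. A \emph{state} $\alpha$ is an integer function on the edges with three properties. It vanishes on the base edges. On each edge of $L'$, the number $2\alpha$ is a weight of the color. At each crossing, for some $l\ge0$, it drops by $l$ along the $F$--strand and rises by $l$ along the $e$--strand.

The weights of an odd colored component are even. So a diagonal entry of our operator is a sum over states $\alpha$ and weights $\mu_2,\dots,\mu_m$, with $\mu_1$ given, where the edges of $L_i$ have weights $\mu_i+2\alpha$ and those of $L'$ have weights $2\alpha$. Let $w_i$ be the word in $e^l$ and $F^{(l)}$ read along $L_i$ from its base edge. It has weight zero. The term of the sum is the product of
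\begin{itemize}
\item[(a)] the coefficients of $\Theta^{\pm1}$ and the matrix entries along $L'$, which lie in $A$ and depend only on $\alpha$;
\item[(b)] the eigenvalues of the words $w_i$ on the weights $\mu_i$ of $V_{n_i}$;
\item[(c)] the values of $D^{\pm1}$ at the crossings and of $K^{-1}$ on the closed strands.
\end{itemize}
In (c) the exponents quadratic in the $\mu_i$ cancel, because $L$ has zero linking matrix. What remains is a power of $q$ depending only on $\alpha$, times $\prod_iv^{s_i\mu_i}$. Here the $s_i$ are integers depending only on $\alpha$, with
\begin{equation}\label{si}
s_i\equiv\kappa_i+\sum\alpha'\pmod2 .
\end{equation}
In this formula $\kappa_i$ is the number of factors $K^{-1}$ on $L_i$. The sum runs over the passages of $L_i$ through crossings, and $\alpha'$ is the value of $\alpha$ on the other strand, at the edge where $D^{\pm1}$ is evaluated. The required formula thus holds with $u_{\alpha,i}=w_iK^{s_i}$. The last assertion holds because $\alpha$ is bounded on $L'$, so that only finitely many states have bounded exponents of $e$ on $L$.

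It remains to find the parities. At each crossing the incoming and the outgoing values of $\alpha$ have the same sum, so $\alpha$ is a 1--cycle in the plane. Push the curve $L_i$ off itself, to the left in the braid. The new curve meets the diagram once for each passage of $L_i$. It meets the other strand on its outgoing edge if $L_i$ runs from left to right, and on its incoming edge otherwise. By the rule above, the value of $\alpha$ at this point is $\alpha'$ if $L_i$ is the $F$--strand, and $\alpha'\pm l$ if $L_i$ is the $e$--strand.

Two cycles in the plane have zero intersection number. So $\sum\alpha'$ is congruent modulo $2$ to the total degree of $w_i$ in $e$, which equals its total degree in $F$. By \eqref{si}, the parity of $u_{\alpha,i}$ is that of $\kappa_i$.

Finally, $L_i$ has writhe zero and hence an even number of self-crossings. Its strands are therefore permuted by a cycle that is an even permutation, so their number is odd. Thus $\kappa_i$ is odd for $i\ge2$. Since one strand of $L_1$ is left open, $\kappa_1$ is even.
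\end{proof}

\subsection{Traces of odd elements}
We have $B_k(n)=0$ for $1\le n\le k$ and $B_k(k+1)\ne0$. So every function $f\colon\N\to\Q(q^{1/4})$ has a unique expansion $f=\sum_kc_k(f)B_k$, and $c_k(f)$ is a linear form in $f(1),\dots,f(k+1)$.

\begin{Alemma}\label{odd}
If $u$ is odd, then the function $n\mapsto\tr_{V_n}(u)$ has all its coefficients $c_k$ in $A$.
\end{Alemma}

\begin{proof}
For $a,j\in\Z$ and $l\ge0$ define power series in $t$ by
\[
y_a=\frac{t}{(1-v^{2a+1}t)(1-v^{-2a-1}t)},\qquad H_{l,j}=\{l\}!\;y_jy_{j+1}\cdots y_{j+l}.
\]
The $q$--binomial theorem $\sum_{i\ge0}\qbinom{i+l}lt^i=\prod_{a=0}^l(1-v^{2a-l}t)^{-1}$ and \eqref{eigen} give
\[
\sum_{n\ge1}\{k\}!\qbinom{n+k}{2k+1}t^n=H_{k,0},\qquad
\sum_{n\ge1}\tr_{V_n}(F^{(l)}e^lK^s)\,t^n=v^{-sl}H_{l,j}\quad\text{for }s=l+2j+1.
\]
By \eqref{Bk}, we have to show that each $H_{l,j}$ is a possibly infinite $A$--linear combination of the $H_{k,0}$. Since $y_j^{-1}-y_{j+l+1}^{-1}=\{l+1\}\{2j+l+2\}$, we have
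\[
H_{l,j+1}=H_{l,j}+\{2j+l+2\}\,H_{l+1,j}.
\]
This relation is unitriangular in $l$, and $H_{l,j}=O(t^{l+1})$. So the $t$--adically closed $A$--span of $H_{0,j},H_{1,j},\dots$ does not depend on $j$.
\end{proof}

\subsection{Eigenvalues of even elements}

\begin{Alemma}\label{even}
Let $f\colon\N\to A$. Suppose that for all large $p$ there is an even element $u$ that is congruent to $f(n)\id$ modulo $\{p\}!$ on every $V_n$. Then $f(n)=\sum_kf_k\,\sigma_k(q^n)$ with $f_k\in A$.
\end{Alemma}

\begin{proof}
Fix $p$ and write $u=\sum a_{l,s}F^{(l)}e^lK^s$. For all integers $i,j$ put
\[
\phi(i,j)=\sum_{l,s}a_{l,s}\{l\}!\qbinom il\qbinom{j+l}lv^{s(j-i)},\qquad
g(z)=\sum_sa_{0,s}(z/q)^{s/2}.
\]
As $u$ is even, $g\in A[z^{\pm1}]$. The terms with $l>0$ vanish if $i=0$ or $j=-1$, so
\[
\phi(0,n-1)=g(q^n),\qquad\phi(n,-1)=g(q^{-n}).
\]
By \eqref{eigen}, $\phi(i,j)\equiv f(i+j+1)$ modulo $\{p\}!$ for $i,j\ge0$. In particular, $f(n)\equiv g(q^n)$. Moreover, for fixed $n\geq1$ the function
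\[
\psi(j)=\phi(n,j)-g(q^{n+j+1})
\]
takes values in $\{p\}!A$ for $j\ge0$. It is a Laurent polynomial in $v^j$ with coefficients in $\Q(q^{1/4})$. Hence it is annihilated by a finite product of operators $T-v^a$, where $T$ is the shift in $j$. The constant term of this product is a unit of $A$, so $\psi(-1)$ is an $A$--linear combination of $\psi(0),\psi(1),\dots$. We conclude that
\[
f(n)\equiv g(q^n)\equiv g(q^{-n})\pmod{\{p\}!}.
\]

Put $X=z+z^{-1}$ and $X_n=q^n+q^{-n}$, and write $g=g_0(X)+z\,g_1(X)$ with $g_0,g_1\in A[X]$. Since $g(q^n)-g(q^{-n})=\{2n\}g_1(X_n)$, we get
\begin{equation}\label{approx}
\{2n\}\bigl(f(n)-g_0(X_n)\bigr)\in\{p\}!\,A .
\end{equation}
The polynomials $\sigma_k=(X-X_1)\cdots(X-X_k)$ form the Newton basis for the nodes $X_1,X_2,\dots$. So $f$ has an expansion in them, with
\[
f_k=\sum_{n=1}^{k+1}\frac{f(n)}{\Delta_n},\qquad
\Delta_n=\prod_{\substack{1\le i\le k+1\\ i\ne n}}(X_n-X_i)=\prod_{\substack{1\le i\le k+1\\ i\ne n}}\{n+i\}\{n-i\}.
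\]
Given $k$, choose $p$ so large that $\{p\}!$ is divisible by $\{2n\}\Delta_n$ for all $n\le k+1$. By \eqref{approx}, $f_k$ differs from the $k$th Newton coefficient of $g_0$ by an element of $A$. The latter coefficient lies in $A$, because the $\sigma_k$ are monic polynomials in $X$ over $A$.
\end{proof}

\subsection{End of the proof}
Expanding in each variable, we obtain $J_{L\sqcup L'}(\bn)=\sum_\bk C(\bk)\prod_iB_{k_i}(n_i)$ for all $\bn\in\N^m$, with unique $C(\bk)\in\Q(q^{1/4})$. Fix $k_2,\dots,k_m$. Apply $c_{k_2},\dots,c_{k_m}$ to the identity of Lemma \ref{state}, in the variables $n_2,\dots,n_m$. We get
\[
f(n)\id_{V_n}=\sum_\alpha a_\alpha\prod_{i=2}^mc_{k_i}(\tr u_{\alpha,i})\;u_{\alpha,1},
\qquad\text{where}\quad
f(n)=\sum_{k_1}\frac{C(\bk)}{N_{k_1}}\,\sigma_{k_1}(q^n).
\]
By Lemma \ref{odd}, the coefficient of each $u_{\alpha,1}$ lies in $A$. In particular, $f(n)\in A$.

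Let $p>k_2,\dots,k_m$. A term vanishes if some $u_{\alpha,i}$ with $i\ge2$ contains $e^p$, and is divisible by $\{p\}!$ if $u_{\alpha,1}$ does. The remaining terms are finite in number, and their sum is an even element independent of $n$. So Lemma \ref{even} gives $C(\bk)\in N_{k_1}A$. Any component of $L$ can play the role of $L_1$, hence $C(\bk)\in N_{k_i}A$ for every $i$.

Finally, $A$ is free over $\Z[q^{\pm1}]$ with basis $1,q^{1/4},q^{1/2},q^{3/4}$. For odd $n_i$, the elements $J_{L\sqcup L'}(\bn)$ and $B_{k_i}(n_i)$ lie in $\Z[q^{\pm1}]$, and so do the $N_k$. Replacing each $C(\bk)$ by its coefficient of $1$ therefore preserves both the divisibility and the expansion for odd colors. This proves Theorem \ref{expansion}. \qed

\end{document}
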